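# Structured versus decorated cospans: a proof by universal properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Courser and Vasilakopoulou proved that, under a colimit hypothesis, decorated and structured cospans form isomorphic symmetric monoidal double categories. We give a short elementary proof. The formulas for tensoring and composing decorated cospans describe coproducts and pushouts in the Grothendieck category. Any two symmetric monoidal double categories on the same structured cospans, with these universal properties, are isomorphic, whatever their coherence data. The argument also determines exactly when a decorated cospan double category is equivalent to a structured one.

## 1. Introduction

Throughout, $\mathsf A$ is a category with finite colimits and $(F,\phi,\phi_0)\colon(\mathsf A,+)\to(\mathbf{Cat},\times)$ is a symmetric lax monoidal pseudofunctor. We write $U\colon\mathsf X=\int F\to\mathsf A$ for its Grothendieck construction, and $!$ for any map out of an initial object. Each category $F(p)$ has a tensor product and a unit,
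$$s\otimes_p t=F(\nabla)\,\phi_{p,p}(s,t),\qquad I_p=F(!)\,\phi_0,$$
where $\nabla\colon p+p\to p$ is the fold map. Let $\mathbf{Rex}$ be the 2-category of categories with finite colimits and functors preserving them.

**Theorem 1** ([BCV, Theorem 4.1]). *Suppose the pseudofunctor $\mathsf A\to\mathbf{SymMonCat}$, $p\mapsto(F(p),\otimes_p,I_p)$, factors through $\mathbf{Rex}\to\mathbf{SymMonCat}$. Then $\mathsf X$ has finite colimits and $U$ has a left adjoint $L$. The symmetric monoidal double categories $F\mathbb C\mathbf{sp}$ of decorated cospans and ${}_L\mathbb C\mathbf{sp}(\mathsf X)$ of structured cospans are isomorphic.*

### Previous work

Decorated cospans are due to Fong [Fo], and the double category of structured cospans to Baez and Courser [BC]. An earlier form of Theorem 1, giving an equivalence, appears in Courser's thesis [Co, §4.3].

The published proof [BCV] presents each side through a monoidal bifibration satisfying the Beck–Chevalley condition. It then applies Shulman's construction of a double category from such a bifibration, and the 2-functoriality of that construction [Sh, §14]. It also uses the monoidal Grothendieck correspondence [MV] and theorems of Gray [Gr] and Hermida [He]. The final check that the isomorphism is symmetric monoidal is left to the reader.

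Patterson [Pa] later streamlined the constructions of the two sides separately, using universal properties for structured cospans. Baez's survey [Ba, Theorem 3.5] restates the comparison, and asks for necessary and sufficient conditions [Ba, Challenge 3.6]. I know of no simpler proof of the comparison than that of [BCV].

### What is new

The proof below has two steps.

1. The decorated operations are colimits in $\mathsf X$ (Proposition 3).
2. These universal properties determine the symmetric monoidal double category up to isomorphism (Proposition 6).

The second step is the main new point. It means that we never need to know the associators or interchangers of either side, or how they were built. Bifibrations, Beck–Chevalley conditions, Shulman's construction and the monoidal Grothendieck correspondence all disappear. Beyond definitions and elementary category theory, we quote only Mac Lane's coherence theorem. All the axioms for a symmetric monoidal isomorphism are checked.

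Section 5 is not needed for Theorem 1. It adds a necessary and sufficient condition for $F\mathbb C\mathbf{sp}$ to be equivalent to some structured cospan double category.

As in [BCV], the two kinds of cospan are matched by transposing their legs. Lemma 2 is close to [MV, Corollary 4.7], the left adjoint is Gray's, Lemma 4 is a case of Hermida's result, and Lemma 5 is folklore. Each is proved directly here. In a spirit similar to Proposition 6, Walker [Wa, §3.3] relates bicategory structures on spans to semicartesian structures.

## 2. Definitions

### The hypothesis

Call a tensor product with unit $I$ *cocartesian* if $I$ is initial and
$$x\otimes I\xrightarrow{1\otimes !}x\otimes y\xleftarrow{!\otimes 1}I\otimes y$$
is a coproduct for all $x,y$. This condition does not mention associators or unitors. The hypothesis of Theorem 1, read strictly or up to equivalence, implies:

- **(H1)** Each $(F(p),\otimes_p,I_p)$ is cocartesian.
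- **(H2)** Each $F(p)$ has coequalizers, and each $F(h)$ preserves them.

### The category $\mathsf X$

Its objects are pairs $(m,s)$ with $s\in F(m)$. An arrow $(m,s)\to(m',s')$ is a pair $(h\colon m\to m',\ \sigma\colon F(h)s\to s')$. We identify $F(p)$ with the subcategory of $\mathsf X$ lying over $1_p$.

An arrow $(h,\sigma)$ is *opcartesian* if $\sigma$ is invertible. Such arrows are closed under composition, and the composition law of $\mathsf X$ gives their usual property:

- **(O)** If $q\colon x\to x'$ is opcartesian, then $w\mapsto(wq,Uw)$ is a bijection from maps $x'\to z$ to pairs $(v\colon x\to z,\ k\colon Ux'\to Uz)$ with $Uv=k\circ Uq$.

The pseudonatural transformation $\phi$ induces a functor $\otimes\colon\mathsf X\times\mathsf X\to\mathsf X$:
$$(m,s)\otimes(n,t)=(m+n,\ \phi(s,t)),$$
$$(h,\sigma)\otimes(k,\tau)=\Big(h+k,\ \ F(h+k)\phi(s,t)\cong\phi(F(h)s,F(k)t)\xrightarrow{\phi(\sigma,\tau)}\phi(s',t')\Big).$$
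By this formula, $\otimes$ preserves opcartesian arrows. Put $I=(0,\phi_0)$. The unit modifications of $F$ give natural isomorphisms $x\cong x\otimes I$ and $y\cong I\otimes y$, lying over the coprojections $Ux\to Ux+0$ and $Uy\to 0+Uy$.

### Double categories

We use the definitions in [HS, §2] and [BCV, Appendix A.3], but write horizontal composition $\odot$ in diagrammatic order. The morphisms of $\mathbb D_1$ are *cells*. A cell has two *sides* in $\mathbb D_0$, and is *globular* if both are identities. Horizontal units are written $E_a$. The constraints of $\odot$ are the associator $\alpha$ and the unitors $\lambda\colon E_a\odot M\to M$ and $\rho\colon M\odot E_b\to M$.

In a symmetric monoidal double category, $\mathbb D_0$ and $\mathbb D_1$ are symmetric monoidal, and the source and target functors preserve this structure strictly. For us $\mathbb D_0=(\mathsf A,+)$, so the tensor unit of $\mathbb D_1$ is $O=E_0$. There are natural globular isomorphisms
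$$\chi\colon(M_1\otimes M_2)\odot(N_1\otimes N_2)\to(M_1\odot N_1)\otimes(M_2\odot N_2),\qquad \mu\colon E_{a+b}\to E_a\otimes E_b.$$
Of their axioms we use only the compatibility of $\chi$ with the unitors $r,\ell$ of $\otimes$. For $r$ it reads
$$r\,(1\otimes\rho_O)\,\chi=r\odot r\ \colon\ (M\otimes O)\odot(N\otimes O)\to M\odot N,\tag{1}$$
and the axiom for $\ell$ is its mirror image.

### Decorated cospans

A decorated cospan $M$ is an object $x\in\mathsf X$, its *apex* $|M|$, together with legs $a\xrightarrow{i_M}Ux\xleftarrow{o_M}b$. A cell $\beta$ consists of maps of the two feet in $\mathsf A$ and a map $|\beta|$ of apexes in $\mathsf X$, commuting with the legs. In this notation the operations of $F\mathbb C\mathbf{sp}$ [BCV, §2] are as follows.

- $E_a$ has apex $I_a\in F(a)$ and identity legs.
- The tensor product is $+$ on feet and legs, and $\otimes$ on apexes.
- Let $M,N$ have apexes $x,y$ and common foot $b$, and let $\psi\colon Ux+Uy\to Ux+_bUy$ be the canonical map. The underlying cospan of $M\odot N$ is the pushout composite. Its apex is the codomain of the opcartesian arrow
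$$q=(\psi,1)\colon x\otimes y\to|M\odot N|.$$
The pasting formula for horizontal composition of cells says that $q$ is natural: $|\beta\odot\gamma|\,q=q\,(|\beta|\otimes|\gamma|)$.

### Structured cospans

Let $L\colon\mathsf A\to\mathsf X$ preserve finite coproducts. Let $\mathsf S$ be the category of diagrams $La\xrightarrow{i_M}|M|\xleftarrow{o_M}Lb$, with $a,b\in\mathsf A$. Cells again consist of compatible maps of feet in $\mathsf A$ and of apexes in $\mathsf X$. Since $L$ preserves finite coproducts, a cocone in $\mathsf S$ that is a finite coproduct on both feet and on apexes is a coproduct.

Call a symmetric monoidal double category *$L$-standard* if $\mathbb D_0=(\mathsf A,+)$, $\mathbb D_1=\mathsf S$, source and target are the feet, and the following hold.

- **(S1)** The two legs of $E_a$ are equal and invertible.
- **(S2)** There are maps $|M|\xrightarrow{j_1}|M\odot N|\xleftarrow{j_2}|N|$, natural in the composable pair $(M,N)$, that form a pushout of $o_M$ and $i_N$. The legs of $M\odot N$ are $j_1i_M$ and $j_2o_N$.
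- **(S3)** $(\mathsf S,\otimes,O)$ is cocartesian.

These conditions say nothing about the coherence constraints. They are also unchanged if $E$, $\odot$ or $\otimes$ is altered by a natural globular isomorphism, so choices of colimits do not matter.

When $\mathsf X$ has finite colimits, ${}_L\mathbb C\mathbf{sp}(\mathsf X)$ has identity cospans as units, composes by pushout, and tensors by componentwise coproduct. So it is $L$-standard.

## 3. The decorated operations are colimits

**Lemma 2.** *Condition (H1) holds if and only if $(\mathsf X,\otimes,I)$ is cocartesian.*

*Proof.* For $z\in F(p)$, a map $I\to z$ in $\mathsf X$ is a map $I_p\to z$ in $F(p)$. So $I$ is initial if and only if every $I_p$ is initial in its fibre. Assume this is so.

Take $x,y\in\mathsf X$ and maps $h\colon Ux\to p$, $k\colon Uy\to p$. Choose opcartesian arrows $x\to s$, $y\to t$ and $I\to I_p$ over $h$, $k$ and $!$. Tensor these in pairs, and follow with the opcartesian arrows $(\nabla,1)$, to get
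$$\begin{array}{ccccc}
x\otimes I&\longrightarrow&x\otimes y&\longleftarrow&I\otimes y\\
\downarrow&&\downarrow&&\downarrow\\
s\otimes_pI_p&\longrightarrow&s\otimes_pt&\longleftarrow&I_p\otimes_pt.
\end{array}$$
This commutes because $\otimes$ is a functor, $I$ is initial, and $(\nabla,1)\colon s\otimes t\to s\otimes_pt$ is natural in $s,t\in F(p)$.

The vertical arrows are opcartesian over $[h,!]$, $[h,k]$ and $[!,k]$. Write $\mathsf X_f(-,-)$ for the set of maps over $f$. For $z\in F(p)$, property (O) identifies the two restriction maps
$$\mathsf X_{[h,k]}(x\otimes y,z)\to\mathsf X_{[h,!]}(x\otimes I,z)\times\mathsf X_{[!,k]}(I\otimes y,z),$$
$$F(p)(s\otimes_pt,z)\to F(p)(s\otimes_pI_p,z)\times F(p)(I_p\otimes_pt,z).$$
The top row is a coproduct exactly when the first map is bijective for all $p,z,h,k$. The bottom row is a coproduct in $F(p)$ exactly when the second is bijective for all $z$. Every pair $s,t\in F(p)$ occurs, by taking $x=s$, $y=t$ and identity arrows. This proves both implications. ∎

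**Proposition 3.** *Assume (H1). Then $U$ has a left adjoint. For any left adjoint $L$, transposing legs makes $F\mathbb C\mathbf{sp}$ an $L$-standard double category.*

*Proof.* Apply (O) to the opcartesian arrow $I\to I_a$. Since $I$ and $0$ are initial,
$$U\colon\mathsf X(I_a,z)\to\mathsf A(a,Uz)$$
is a bijection. So $a\mapsto I_a$ defines a left adjoint of $U$.

Let $L$ be any left adjoint, and write $\hat f\colon La\to z$ for the transpose of $f\colon a\to Uz$. Transposing legs is an isomorphism from the category of decorated cospans to $\mathsf S$. It changes neither feet nor apexes, and we use it to identify the two categories.

*(S1).* Both legs of $E_a$ become $\hat 1_a\colon La\to I_a$. This is the canonical isomorphism between two objects representing $\mathsf A(a,U-)$.

*(S3).* The left adjoint $L$ preserves coproducts, so we may check on feet and on apexes. On feet the tensor product is $+$. On apexes Lemma 2 applies, since $|O|=I_0\cong I$.

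*(S2).* By Lemma 2, the natural maps
$$x\cong x\otimes I\to x\otimes y\leftarrow I\otimes y\cong y$$
form a coproduct lying over the coproduct $Ux+Uy$. Let $j_1,j_2$ be their composites with $q\colon x\otimes y\to|M\odot N|$. These are natural and lie over the pushout injections in $\mathsf A$. Hence the transposed legs of $M\odot N$ are $j_1\hat i_M$ and $j_2\hat o_N$.

By (O), a map $w\colon|M\odot N|\to z$ amounts to a pair $u=wj_1$, $v=wj_2$ together with a factorization of $[Uu,Uv]$ through $\psi$. There is at most one such factorization. It exists exactly when $Uu\circ o_M=Uv\circ i_N$, which transposes to $u\,\hat o_M=v\,\hat i_N$. This is the universal property of the pushout. ∎

The next lemma is needed only because the usual definition of ${}_L\mathbb C\mathbf{sp}(\mathsf X)$ asks for all finite colimits in $\mathsf X$.

**Lemma 4.** *If (H2) holds, then $\mathsf X$ has coequalizers.*

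*Proof.* For $z\in F(n)$ we have $\mathsf X(s,z)=\coprod_{h\colon p\to n}F(n)(F(h)s,z)$, naturally in $s\in F(p)$. So by (H2), a coequalizer in $F(p)$ is also a coequalizer in $\mathsf X$.

Now let $u,v\colon x\to y$ be arbitrary, and let $\pi\colon Uy\to p$ be the coequalizer of $Uu$ and $Uv$. Take opcartesian arrows $q\colon y\to t$ over $\pi$ and $q_0\colon x\to s$ over $\pi\circ Uu=\pi\circ Uv$. Then $qu=u'q_0$ and $qv=v'q_0$ for unique $u',v'\colon s\to t$ in $F(p)$. By (O) and the universal property of $\pi$, the assignment $w\mapsto wq$ is a bijection from maps coequalizing $u',v'$ to maps coequalizing $u,v$. So $q$ followed by the coequalizer of $u',v'$ is a coequalizer of $u,v$. ∎

## 4. Coherence is automatic

In a monoidal category whose unit $I$ is initial, define natural *injections*
$$\iota_1=(1\otimes !)\,r^{-1}\colon x\to x\otimes y,\qquad \iota_2=(!\otimes1)\,\ell^{-1}\colon y\to x\otimes y.$$

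**Lemma 5.** *The unitors and the associator $\mathfrak a$ respect the injections:*
$$r\iota_1=1,\quad \ell\iota_2=1,\quad \mathfrak a\,\iota_1\iota_1=\iota_1,\quad \mathfrak a\,\iota_1\iota_2=\iota_2\iota_1,\quad \mathfrak a\,\iota_2=\iota_2\iota_2 .$$
*A symmetry $\mathfrak s$ satisfies $\mathfrak s\iota_1=\iota_2$ and $\mathfrak s\iota_2=\iota_1$.*

*Proof.* Each equation compares two natural maps out of one of the variables. By naturality along $!$, we may set the other variables equal to $I$. Each map $!$ in the equation is then $1_I$ or $r^{-1}\colon I\to I\otimes I$. So both sides are formal composites of constraints in a single variable. Such composites agree by Mac Lane's coherence theorem [ML, VII.2 and XI.1]. ∎

**Proposition 6.** *Any two $L$-standard symmetric monoidal double categories are isomorphic, by a symmetric monoidal double functor that is the identity on $\mathsf A$ and on $\mathsf S$.*

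*Proof.* Steps 1–3 show that in one $L$-standard $\mathbb D$, the constraints respect suitable injections. Step 4 compares two such double categories.

**Step 1: the unitors.** By (S1) and (S2), the map $j_1\colon|M|\to|M\odot E_b|$ commutes with both legs. It is invertible, being a pushout of an isomorphism. So $\theta_M=|\rho|\,j_1$ is an automorphism of $|M|$ that is natural in $M$ and fixes both legs. Replacing every $j_1\colon|M|\to|M\odot N|$ by $j_1\theta_M^{-1}$ therefore preserves (S2). After treating $j_2$ in the same way, we have
$$|\rho|\,j_1=1,\qquad|\lambda|\,j_2=1.\tag{2}$$

**Step 2: the associator.** We claim that
$$|\alpha|\,j_1j_1=j_1,\qquad|\alpha|\,j_1j_2=j_2j_1,\qquad|\alpha|\,j_2=j_2j_2.\tag{3}$$
Call a cospan *closed* if both its feet are $0$. Closed cospans form a monoidal category under $\odot$, and its unit $O$ is initial. For closed cospans, naturality and (2) give
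$$j_1=|(1\odot !)\rho^{-1}|,\qquad j_2=|(!\odot1)\lambda^{-1}|.$$
So for closed cospans, (3) is Lemma 5.

Every cospan receives the cell $(!,1,!)$ from the closed cospan with the same apex. For a composable triple, these three cells are horizontally composable, and they are identities on apexes. Naturality of $\alpha$, $j_1$ and $j_2$ along them gives (3) in general.

**Step 3: the interchanger.** Let $\iota_1,\iota_2$ be the injections of $(\mathsf S,\otimes,O)$. They form a coproduct by (S3). Their sides are the coprojections of $\mathsf A$, since source and target are strict monoidal. Naturality of $\chi$, equation (1) and initiality of $O$ give, in turn,
$$\chi\,(\iota_1\odot\iota_1)=\big(1\otimes(!\odot !)\big)\,\chi\,(r\odot r)^{-1}=\big(1\otimes((!\odot !)\rho_O^{-1})\big)\,r^{-1}=\iota_1 .$$
Together with the mirror calculation, this shows
$$\chi\,(\iota_k\odot\iota_k)=\iota_k\qquad(k=1,2).\tag{4}$$

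**Step 4: the comparison.** Let $\mathbb D'$ also be $L$-standard, with primed structure, and apply Steps 1–3 to it. Conditions (S1)–(S3) give unique globular isomorphisms
$$\varepsilon\colon E'_a\to E_a,\qquad\kappa\colon M\odot'N\to M\odot N,\qquad\delta\colon M\otimes'N\to M\otimes N$$
such that $|\kappa|\,j'_k=j_k$ and $\delta\,\iota'_k=\iota_k$. The last two are natural because the injections are natural and jointly epic. The first is natural because, by (S1), parallel cells out of $E'_a$ with the same sides are equal.

We check that the identity functors of $\mathsf A$ and $\mathsf S$, with these comparisons, form a symmetric monoidal double functor $\mathbb D\to\mathbb D'$.

*(a) Double functor axioms.* These are equations between globular cells:
$$\rho\,\kappa\,(1\odot'\varepsilon)=\rho',\qquad\lambda\,\kappa\,(\varepsilon\odot'1)=\lambda',\qquad\alpha\,\kappa\,(\kappa\odot'1)=\kappa\,(1\odot'\kappa)\,\alpha'.$$
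It suffices to compare apex maps. By (2), both sides of the first equation are inverse to the isomorphism $j_1'$, and both sides of the second are inverse to $j_2'$. By (3), both sides of the third carry the jointly epic family $j_1'j_1',\ j_1'j_2',\ j_2'$ to $j_1,\ j_2j_1,\ j_2j_2$.

*(b) Symmetric monoidal functor axioms.* The unit and associativity axioms for $(1_{\mathsf S},\delta,\varepsilon_0)$ follow exactly as in (a), with $\iota_k$ in place of $j_k$ and Lemma 5 in place of (2) and (3). The symmetry axiom $\mathfrak s\,\delta=\delta\,\mathfrak s'$ holds because both sides carry $\iota_1',\iota_2'$ to $\iota_2,\iota_1$. Since $\delta$ and $\varepsilon_0$ are globular, this monoidal functor lies over the identity of $(\mathsf A,+)$ under both source and target.

*(c) Compatibility with $\chi$.* We need
$$\chi\,\kappa\,(\delta\odot'\delta)=\delta\,(\kappa\otimes'\kappa)\,\chi'.$$
By (4), the invertible cell $\chi'$ carries the two cells $\iota_k'\odot'\iota_k'$ to coproduct injections, so these two cells are jointly epic. Precomposing with them, the left side becomes
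$$\chi\,\kappa\,(\iota_k\odot'\iota_k)=\chi\,(\iota_k\odot\iota_k)\,\kappa=\iota_k\kappa,$$
and the right side becomes $\delta\,(\kappa\otimes'\kappa)\,\iota_k'=\delta\,\iota_k'\kappa=\iota_k\kappa$.

*(d) Compatibility with units.* The equation $\mu\,\varepsilon=\delta\,(\varepsilon\otimes'\varepsilon)\,\mu'$ compares parallel globular cells out of $E'_{a+b}$, so it holds by (S1). The axioms making $\varepsilon_0$ a double transformation compare cells out of the initial objects $O'$ and $O'\odot'O'$, so they hold too.

These are all the axioms. Exchanging $\mathbb D$ and $\mathbb D'$ inverts $\varepsilon$, $\kappa$ and $\delta$, and so gives a strict inverse. ∎

**Proof of Theorem 1.** By Lemmas 2 and 4, $\mathsf X$ has finite coproducts and coequalizers, hence finite colimits. By Proposition 3, $U$ has a left adjoint $L$, which preserves colimits. So ${}_L\mathbb C\mathbf{sp}(\mathsf X)$ is defined and is $L$-standard. By Proposition 3, $F\mathbb C\mathbf{sp}$ is also $L$-standard. Proposition 6 gives the isomorphism. ∎

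## 5. Two complements

### Existence of the two double categories

The statement of Theorem 1 presupposes that its two sides are symmetric monoidal double categories. The proof above applies to any coherence data making them so, including those of [BC] and [BCV]. Under the hypothesis of the theorem, such data also arise from the same universal properties, by the argument used for structured cospans in [BC, Pa].

Indeed, (S1)–(S3) were verified from the formulas for $E$, $\odot$ and $\otimes$ alone. Give $\mathsf S$ the symmetric monoidal constraints determined by its componentwise coprojections. Define $\lambda$, $\rho$ and $\alpha$ by (2) and (3). This is possible for $\alpha$ because both bracketings of a triple composite are colimits of
$$|M|\leftarrow Lb\to|N|\leftarrow Lc\to|P|.$$
The pentagon and triangle hold on the jointly epic injections.

The functors $E$ and $\odot$ preserve finite coproducts, because $L$ does and pushouts commute with coproducts. This defines $\mu$ and $\chi$. The remaining axioms say that $E$ and $\odot$ are symmetric monoidal functors and that $\alpha,\lambda,\rho$ are monoidal transformations. These hold for all functors preserving finite coproducts and all natural transformations between them. So the existence theorems of [BCV] are not needed either.

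### The exact hypothesis

The following answers, for symmetric monoidal double categories, the half of [Ba, Challenge 3.6] that starts from decorated cospans. We do not address the other half. The role of cocartesianness in distinguishing the two constructions was pointed out by Patterson [Pa].

**Theorem 7.** *For $\mathsf A$ and $F$ as in Section 1, the following are equivalent.*

1. *Condition (H1) holds and $\mathsf X$ has finite colimits.*
2. *$\mathsf X$ has finite colimits, $U$ has a left adjoint $L$, and $F\mathbb C\mathbf{sp}\cong{}_L\mathbb C\mathbf{sp}(\mathsf X)$ as symmetric monoidal double categories.*
3. *$F\mathbb C\mathbf{sp}$ is equivalent, as a symmetric monoidal double category, to ${}_{L'}\mathbb C\mathbf{sp}(\mathsf X')$ for some $L'\colon\mathsf A'\to\mathsf X'$ in $\mathbf{Rex}$.*

*Proof.* Propositions 3 and 6 give $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.

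Assume 3. The category of $L'$-structured cospans has finite colimits, computed componentwise, and its tensor product is cocartesian. The equivalence transfers both properties to the category $\mathsf D$ of decorated cospans.

For $z\in\mathsf X$, let $Rz$ be the decorated cospan with apex $z$ and identity legs. A cell $M\to Rz$ is determined by its apex map, which can be arbitrary. So $R$ is a fully faithful right adjoint of the apex functor $\mathsf D\to\mathsf X$. Hence $\mathsf X$ has finite colimits and the apex functor preserves them.

The apex functor is also surjective on objects, commutes with $\otimes$, and sends $O$ to $I_0\cong I$. Therefore $(\mathsf X,\otimes,I)$ is cocartesian, and Lemma 2 gives (H1). ∎

Condition 1 is strictly weaker than the hypothesis of Theorem 1. Take $\mathsf A=\{0\to1\}$. Let $F(0)$ be the category of finite free $\mathbb Z/2$-sets and $F(1)$ the terminal category. Let $\phi_{0,0}$ be disjoint union, with its usual constraints, and let $\phi_0=\emptyset$. The remaining data are forced, and (H1) holds.

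Here $\mathsf X$ is the full subcategory of finite $\mathbb Z/2$-sets consisting of the free ones and a single point. It is reflective, since every non-free set reflects to the point, so it has finite colimits. But the two automorphisms of the free orbit $\mathbb Z/2$ have no coequalizer in $F(0)$. Thus $F$ does not factor through $\mathbf{Rex}$.
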